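\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathpazo}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{equation}(\theequation)\ \emph{#1}\ }

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fus}{\mathbb{F}}
\newcommand{\braid}{\mathbb{B}}
\newcommand{\cats}{\mathbb{L}}
\newcommand{\vect}{\mathbb{V}}
\newcommand{\EF}{\mathrm{E}\mathbb{F}}
\newcommand{\ESF}{\mathrm{E}S\mathbb{F}}
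\newcommand{\tW}{\widetilde{W}}
\newcommand{\tSW}{\widetilde{SW}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}_1}
\newcommand{\cliff}{\mathrm{Cliff}(1)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{\textbf{The Witt extensions of fully local\\ Reshetikhin--Turaev theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Freed, Scheimbauer and Teleman localize Reshetikhin--Turaev theories to points in two $3$-categories, graded by a $\bmu_6$-extension of the Witt group $W$ and by a $\bmu_{24}$-extension of the super-Witt group. We determine both extensions, with no pivotal or unitary hypothesis. The first one splits. Hence all non-degenerate braided fusion categories have point generators in a symmetric tensor $3$-category graded by $W$ itself, whose only invertible object is the unit, and the Picard spectrum of braided fusion categories has zero $k$-invariant. The second one does not split: it is the product of $\bmu_3$ with a quotient of $W$ by $\bZ/2$, and eight of its $24$ units are indispensable. We also prove that every Witt class contains a modular category, and extend the central charge modulo $4$ to all of $W$.
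\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\para{Background.}
A non-degenerate braided fusion category $T$ is the center of a fusion category exactly when its class in the Witt group $W$ is trivial \cite{dmno}. Outside that class, Reshetikhin--Turaev (RT) theories have no point generator in the $3$-category $\fus$ of fusion categories. Freed, Scheimbauer and Teleman \cite[Theorems 1 and 2]{fst} supply the generators by enlarging $\fus$ and its super-analogue $S\fus$ to symmetric tensor $3$-categories with full duals,
\[
\EF=\bigoplus_{\widetilde w\in\tW}\fus_{\widetilde w},\qquad
\ESF=\bigoplus_{\widetilde w\in\tSW}S\fus_{\widetilde w}.
\]
The grading groups are abelian extensions of the Witt and super-Witt groups,
\[
\bmu_6\rightarrowtail\tW\twoheadrightarrow W,\qquad
\bmu_{24}\rightarrowtail\tSW\twoheadrightarrow SW,
\]
whose kernels are generated by new invertible objects $U$ and $\psi$. They enter the construction as the way to remove an obstruction to the symmetry of the tensor product.

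\para{Formulation of the problem.}
The obstruction is not computed in \cite{fst}. Remark~1.8 there observes that the $\bmu_3$-part of the bosonic extension splits, and leaves the rest open. What remains is a homomorphism from the infinite group of $2$-torsion elements of $W$ to $\{\pm1\}$. Equivalently, it is the $k$-invariant of the spectrum $\GL\braid$ of invertible braided fusion categories, which is also left undetermined by Stehouwer \cite{st}. Until it is known, one cannot say whether RT theories force the new invertible objects on us, or how their generators multiply.

A second question is raised in \cite[\S0.5]{fst}. RT theories need a modular structure, and non-degenerate categories are not known to have one. So $\EF$ could have summands which contain no RT theory.

\para{The results.}
Let $I$ be the Ising category $\mathcal C(\mathfrak{sl}_2,2)$, whose Witt class has order $16$. We prove the following.
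\begin{enumerate}\itemsep0ex
\item The bosonic extension splits: $\tW\cong W\times\bmu_6$. At the prime $2$ the splitting is canonical.
\item The sum $\bigoplus_{w\in W}\fus_w$ is a symmetric tensor $3$-category with full duals and no non-trivial invertible objects, in which each $T$ is the center of exactly one simple object.
\item $\GL\braid\simeq HW\vee\Sigma^4H\bC^\times$.
\item The fermionic extension does not split, and $\tSW\cong W/\langle[I]^8\rangle\times\bmu_3$.
\item Every Witt class contains a modular category.
\item The character $\exp(2\pi ic/4)$ of pseudo-unitary Witt classes extends to an explicit character $\gamma$ of $W$, and $\tSW\cong\{(w,s)\in SW\times\bC^\times: s^{24}=\gamma(w)^8\}$.
\end{enumerate}

\para{Commentary.}
Statement (ii) is compatible with the universal property of $\EF$, since that property asks the target to contain the six invertible theories as well.

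The splitting comes from positivity. The symmetry which exchanges the factors of $X\boxtimes X$ has a category of line defects on which it can end. We find a distinguished self-dual defect there, using the Frobenius--Perron character. Its loop value is a non-zero real number. This number is positive when $X$ is a fusion category, and negative for $X=U$, so its sign splits the extension at $2$. Some such use of the real numbers is unavoidable, because no splitting is Galois-equivariant (Remark~\ref{galois}).

We do \emph{not} prove that each non-degenerate $T$ is itself modular. That is a case of the open problem of pivotal and spherical structures \cite{eno1,lr}. We show that a $\bZ/2$-gauging of $T$ is modular, which suffices for (v).

\para{Related prior work.}
Theorems~\ref{thm1} and~\ref{thm2} take the constructions of \cite{fst} as given. Theorem~\ref{thm3} and the construction of $\gamma$ are independent of them. We use the structure of $W$ and $SW$ from \cite{dmno,dno,jr}. Defects for the exchange symmetry of a modular category are studied in \cite{bs,ejp}, and the existence of permutation extensions is proved in \cite{gj}. Our positivity calculation is a twisted, non-pivotal version of Ostrik's theorem on formal codegrees \cite[\S2]{ost}; see also \cite{shim}. Sphericalization is due to Etingof, Nikshych and Ostrik \cite{eno1}, and the appendix is close to the diagrammatic treatments in \cite{hh,bart}. The object of a modular category which carries the Frobenius--Perron character is familiar from non-unitary conformal field theory \cite{gan}, and was recently used for a different purpose in \cite{lr}. For pseudo-unitary categories, the Witt invariance of the central charge is in \cite{dmno}.

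\para{Extended summary.}
Section~\ref{boson} proves (i)--(iii), assuming a statement about fusion categories which is established in Section~\ref{positive}. Section~\ref{fermion} deduces (iv). Sections~\ref{modular} and~\ref{charge} prove (v) and (vi). The appendix contains the substitute for a spherical structure which is used throughout.

\medskip\noindent\emph{Notation and abbreviations.}
\begin{itemize}\itemsep0ex
\item All categories are $\bC$-linear. A \emph{fusion} category has a simple unit; the objects of $\fus$ are \emph{multi-fusion} categories, and its $1$-morphisms are bimodules.
\item $\vect$, $\cats$, $\braid$ = vector spaces, finite semi-simple categories, and the Morita $4$-category of braided fusion categories. A prefix $S$ denotes the super-version.
\item $\GL$ = spectrum of invertible objects; $\bS$ = sphere spectrum.
\item $Z(X)=\End(\Id_X)$ is the center of $X$, and $X$ is \emph{simple} if the unit of $Z(X)$ is.
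\item $K(F)$ = complexified Grothendieck ring; $|a|^2$ = squared norm of a simple object (Appendix~\ref{app}); $\dim F=\sum_{a\in\Irr F}|a|^2$.
\item $c^2_{x,y}=c_{y,x}c_{x,y}$ is the double braiding.
\end{itemize}

\section{Main result: bosonic case}\label{boson}

\begin{maintheorem}\label{thm1}
There is a canonical character $r:\tW\to\{\pm1\}$ with $r(U)=-1$. The extension $\tW\to W$ splits, so that $\tW\cong W\times\bmu_6$.
\end{maintheorem}

\begin{corollary}\label{cor1}
\begin{enumerate}\itemsep0ex
\item There is a symmetric tensor subcategory $\bigoplus_{w\in W}\fus_w\subset\EF$, containing $\fus$ and with full duals, whose only invertible object is the unit. Each non-degenerate braided fusion category is the center of a simple object in it, unique up to isomorphism.
\item $\GL\braid\simeq HW\vee\Sigma^4H\bC^\times$.
\item The group $[\Sigma^4MT\mathrm{SO}_4,\GL\braid]$ of invertible oriented $4$-dimensional theories valued in $\braid$, studied in \cite{st}, is isomorphic to $W\times\bC^\times\times\bC^\times$.
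\end{enumerate}
\end{corollary}

\para{Properties of $\EF$.}\label{input}
We use the following from \cite[\S1]{fst}.
\begin{itemize}\itemsep0ex
\item[(a)] $\EF$ has full duals, its neutral summand is $\fus$, and the endomorphisms of its unit form $\cats$. If $\widetilde w$ lies over $[T]$, then $\fus_{\widetilde w}$ is the $\fus$-module of multi-fusion categories over $T$. The category $T$ over itself is a simple object with center $T$. Every simple object with center $T$ is of this form, for one of the six lifts $\widetilde w$.
\item[(b)] The spectrum $\GL\EF$ has only $\pi_0=\langle U\rangle=\bmu_6$ and $\pi_3=\bC^\times$. The map $\bS\to\GL\EF$ defined by $U$ induces a character of $\pi_3^s$ of order $6$.
\item[(c)] $\EF$ is the crossed product of $\fus$ along a map of spectra $m:H\tW\to\GL\braid$, which induces the projection on $\pi_0$ and has fiber $\GL\EF$. The spectrum $\GL\braid$ has only $\pi_0=W$ and $\pi_4=\bC^\times$.
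\end{itemize}

\para{Exchange defects.}
Let $X\in\EF$ be simple. The symmetric structure gives an action of $\bZ/2=\{1,\tau\}$ on $X\boxtimes X$. Horizontal composition then defines a $\bZ/2$-graded monoidal category
\[
C(X)=C_0(X)\oplus C_1(X),\qquad C_i(X)=\Hom(\Id_{X\boxtimes X},\tau^i),
\]
which is functorial for equivalences in $X$.

\begin{lemma}\label{kunneth}
$C(X)$ is a fusion category. For simple $X$ and $Y$, the object $X\boxtimes Y$ is simple, and the functors $C_i(X)\boxtimes C_i(Y)\to C_i(X\boxtimes Y)$ are equivalences. They are compatible with the tensor products of defects, and with the associativity and symmetry of $\boxtimes$.
\end{lemma}

\begin{proof}
For a $1$-endomorphism $g$ of an object $V$, duality and adjunction identify $\Hom(\Id_V,g)$ with the composite
\[
\coev_V^R\circ(g\boxtimes\Id)\circ\coev_V\in\cats,
\]
where $\coev_V^R$ is the right adjoint. This is a finite semi-simple category, and it is multiplicative in the pair $(V,g)$. Taking $g=\Id$ shows that products of simple objects are simple, so $C(X)$ has a simple unit. Taking $g=\tau^i$ gives the equivalences. The compatibilities hold because $X\mapsto X\boxtimes X$ is a symmetric monoidal functor to objects with $\bZ/2$-action. Finally, the adjoints $\tau^i\to\Id$ of a defect, composed with $\tau^{-i}$, are its duals.
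\end{proof}

\para{Loop values.}
Let $x$ be a self-dual simple object of a fusion category. Choose $p:x\otimes x\to\one$ and $q:\one\to x\otimes x$ satisfying the zigzag identities, and put
\[
\delta(x)=p\circ q .
\]
No choice affects this number, and no pivotal structure is involved. We have $\delta(x)^2=|x|^2$, which is positive by \cite[Theorem 2.3]{eno1}. Thus $\delta(x)$ is \emph{real and non-zero}. Clearly $\delta(x\boxtimes y)=\delta(x)\delta(y)$. The following statement is proved in Section~\ref{positive}.

\begin{proposition}\label{key}
Each simple $F\in\fus$ has a distinguished simple object $o_F\in C_1(F)$, defined up to isomorphism, with these properties:
\begin{enumerate}\itemsep0ex
\item equivalences in $\fus$ preserve it, and $o_{F\boxtimes F'}\cong o_F\boxtimes o_{F'}$;
\item it is self-dual;
\item $\delta(o_F)=(\dim F)^2/\FP F>0$ when $F$ is a fusion category.
\end{enumerate}
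\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We first extend the distinguished object to $\EF$. Given a simple $X$, choose a simple $Y$ in the inverse summand, so that $X\boxtimes Y\in\fus$. By Lemma~\ref{kunneth}, $o_{X\boxtimes Y}$ is a product of simple objects of $C_1(X)$ and $C_1(Y)$. Call the first factor $o_X$.

This does not depend on $Y$. For a second choice $Y'$, the distinguished object of $(X\boxtimes Y)\boxtimes(X\boxtimes Y')\in\fus$ is $o_{X\boxtimes Y}\boxtimes o_{X\boxtimes Y'}$. It is preserved by the autoequivalence which exchanges the two copies of $X$, so the two candidates for $o_X$ agree. It follows from Proposition~\ref{key} that $o_X$ is self-dual, is preserved by equivalences, and satisfies $o_{X\boxtimes X'}\cong o_X\boxtimes o_{X'}$. Define
\[
r(X)=\sign\delta(o_X).
\]
This is multiplicative. It equals $1$ on the simple objects of $\fus$, since each of those is equivalent to a fusion category. If $X$ and $X'$ lie in one summand and $Y$ in its inverse, then $r(X)r(Y)=1=r(X')r(Y)$. Hence $r$ descends to a character of $\tW$.

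Next we compute $r(U)$. By (\ref{input})(b), the action of $\bZ/2$ on $U\boxtimes U$ is classified by some $\omega\in H^3(B\bZ/2;\bC^\times)\cong\bZ/2$, and $C(U)$ is the category of $\bZ/2$-graded vector spaces with associator $\omega$. Its odd simple object has $\delta=-1$ precisely when $\omega\neq0$. The classifying map of the action is the composite
\[
B\Sigma_2\longrightarrow\Omega^\infty\bS\xrightarrow{\ U\ }\Omega^\infty\GL\EF .
\]
After translation to the base component, the first arrow is adjoint to the Kahn--Priddy map $\Sigma^\infty B\Sigma_2\to\bS$. That map is onto the $2$-primary part of $\pi_n^s$ for $n>0$ \cite{kp}. If $\omega$ were zero, the character of $\pi_3^s$ defined by $U$ would therefore kill the $2$-primary part. But this character has order $6$. So $\omega\ne0$ and $r(U)=-1$.

It follows that $\ker r$ is an extension of $W$ by $\bmu_3$. The group $W$ has no odd torsion \cite[Corollary 5.19]{dno}, so $\Ext(W,\bmu_3)=0$. A section of $\ker r\to W$ splits $\tW$.
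\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $j:W\to\tW$ be a section. For (i), take the summands $\fus_{j(w)}$ and apply (\ref{input})(a,b). For (ii), $m\circ Hj$ is a section of the Postnikov map $\GL\braid\to HW$. By (ii) and the Thom isomorphism, the group in (iii) is $W\times H^4(B\mathrm{SO}_4;\bC^\times)$, and $H_4(B\mathrm{SO}_4;\bZ)=\bZ^2$.
\end{proof}

\begin{remark}[The sign ambiguity]
The generators $X$ and $X\boxtimes U^{\otimes3}$ have the same center; they account for the sign ambiguity discussed in \cite[\S0.8]{fst}. Exactly one of them has $r=1$. The subgroup $\ker r$ is thus canonical, while its sections over $W$ form a torsor under $\Hom(W,\bmu_3)$, and we do not single one out.
\end{remark}

\begin{remark}[Galois action]\label{galois}
No splitting commutes with the action of $\mathrm{Aut}(\bC)$. For a simple $X$ with center $T$, the positive number $\delta(o_X)^2\FP T/(\dim T)^2$ is multiplicative in $X$, and equals $1$ on $\fus$ by Proposition~\ref{key}(iii). It therefore defines a character of $\tW$, which is trivial on torsion. The semion category $T$ has finite order in $W$, so each of its six generators has $\delta(o_X)=\pm\sqrt2$. Let $g\in\mathrm{Aut}(\bC)$ fix $i$ and negate $\sqrt2$. It fixes $[T]$. It also carries $o_X$ to $o_{gX}$, because $X\boxtimes X^\vee$ is the pointed fusion category $T$, whose Frobenius--Perron character is rational (see Definition~\ref{defo}). Hence $r(gX)=-r(X)$, and $g$ fixes no lift of $[T]$.
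\end{remark}

\section{Main result: fermionic case}\label{fermion}

Tensoring with $S\vect$ gives an exact sequence
\begin{equation}\label{sixteen}
\bZ/16=\langle[I]\rangle\rightarrowtail W\twoheadrightarrow SW .
\end{equation}
The kernel is computed in \cite[Proposition 5.14]{dno}, and surjectivity follows from the existence of minimal non-degenerate extensions \cite{jr}.

\begin{maintheorem}\label{thm2}
The extension $\tSW$ is the push-out of \eqref{sixteen} along a surjection of $\bZ/16$ onto $\bmu_8\subset\bmu_{24}$. In particular,
\[
\tSW\cong W/\langle[I]^8\rangle\times\bmu_3 .
\]
It does not split: every subgroup of $\tSW$ which maps onto $SW$ contains $\bmu_8$.
\end{maintheorem}

\noindent
So a tensor-closed sum of summands of $\ESF$ which meets every super-Witt class has at least eight invertible objects, and eight can be achieved.

\para{Base change.}
By \cite[\S2]{fst}, the properties in (\ref{input}) have analogues for $\ESF$. Its unit spectrum is the connective cover of $\Sigma^3\mathbb I_{\bC^\times}$, where $\mathbb I_{\bC^\times}$ is the Pontrjagin dual of $\bS$, and $\psi$ defines a faithful character of $\pi_3^s$. The groups computed in \cite[(1.5), (2.3)]{fst} show that $[H\bZ,\GL\braid]$ and $[H\bZ,\GL S\braid]$ are extensions of $W$ by $\bZ/6$ and of $SW$ by $\bZ/24$, and that $[\Sigma H\bZ,\GL S\braid]=0$.

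\begin{lemma}\label{base}
Tensoring with $S\vect$ extends to a symmetric tensor functor $b:\EF\to\ESF$, which induces a homomorphism $b:\tW\to\tSW$ over $W\to SW$.
\end{lemma}

\begin{proof}
The map $m$ induces $\tW\to[H\bZ,\GL\braid]$, over $W$. If $U^{\otimes k}$ is in the kernel, then its map $\bS\to\GL\EF$ factors through $H\bZ$, and its character of $\pi_3^s$ is trivial. So the kernel is trivial, and $\tW\cong[H\bZ,\GL\braid]$. Likewise $\tSW\cong[H\bZ,\GL S\braid]$. Composition with $\GL\braid\to\GL S\braid$ now defines the homomorphism $b$.

For an abelian group $A$, a free resolution and the vanishing of $[\Sigma H\bZ,\GL S\braid]$ give $[HA,\GL S\braid]=\Hom(A,\tSW)$. The two composites $H\tW\to\GL S\braid$, through $\GL\braid$ and through $H\tSW$, are therefore homotopic. A homotopy gives the functor between the crossed products.
\end{proof}

\begin{lemma}\label{ising}
Every lift of $[I]$ to $\tW$ is sent by $b$ to an odd power of $\psi$.
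\end{lemma}

\begin{proof}
Let $\one,f,\sigma$ be the simple objects of $I$. We have $Z(I)=I\boxtimes I^{rev}$, and $f\in I^{rev}$ generates a copy of $S\vect$. This makes $I$ into a fusion super-category $F$ with center $I\boxtimes S\vect$. As $f\otimes\sigma\cong\sigma$, the super-category $F$ is the sum of $S\vect$ and the category of $\cliff$-modules.

Represent the given lift by $X=I$ over itself. Then $b(X)$ is $I\boxtimes S\vect$ over itself, and lies in the summand of some $\psi^{\otimes k}$. The Witt trivialization $F$ identifies this summand with $S\fus$ as a module, and takes $b(X)$ to $F$. Hence $b(X)\cong F\boxtimes\psi^{\otimes k}$.

We compare the traces of the identity, $\Tr(V)=\ev\circ\coev\in S\cats$, of the two sides. This invariant is multiplicative and commutes with $b$. For the invertible object $\psi$, it is the class $\eta\cdot\psi\in\pi_1\GL\ESF\cong\bZ/2$. If $k$ were even, we would get
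\[
\Tr(F)\simeq\Tr(b(X))\simeq\Tr(X)\boxtimes S\vect .
\]
In the last category, every endomorphism super-algebra is a product of algebras $\End(\bC^{p|q})$. None of these products has dimension $1|1$.

On the other hand, $\Tr(F)=F\boxtimes_{F\boxtimes F^{op}}F$. It is obtained by adjoining sums and retracts to the super-category with the objects of $F$ and the morphism spaces $\int^{y}\Hom_F(y\otimes a,a'\otimes y)$ from $a$ to $a'$. The endomorphisms of $\one$ there are
\[
\int^y\Hom_F(y,y)=\bC\oplus\cliff/[\cliff,\cliff]=\bC^{1|1},
\]
since the super-commutator of the odd generator with itself is a non-zero scalar. So $k$ is odd.
\end{proof}

\noindent
The last calculation agrees with the description of the non-bounding sector of the condensed Ising theory in \cite{alw}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose a section $j:W\to\tW$ by Theorem~\ref{thm1}, and put $\phi=b\circ j:W\to\tSW$. This lifts $W\to SW$. The element $\phi[I]$ is an odd power of $\psi$, and its order divides $16$, so it generates $\bmu_8$. Thus $\phi$ is a map of extensions which exhibits the asserted push-out. Its kernel is $\langle[I]^8\rangle$. Its image maps onto $SW$ and meets $\bmu_{24}$ in $\bmu_8$, so $\tSW=\phi(W)\times\bmu_3$.

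The class $w=[\mathcal C(\mathfrak{sl}_2,6)]$ satisfies $w^2=[I]^3$ \cite[\S6.4]{dmno}. Any lift to $\tSW$ of its image in $SW$ has the form $\phi(w)\psi^n$. The square of this lift is $\phi[I]^3\psi^{2n}$, an odd power of $\psi$, and the group it generates contains $\bmu_8$.
\end{proof}

\section{Positivity for fusion categories}\label{positive}

We now prove Proposition~\ref{key}. The point is that the Grothendieck ring of $F$ acts on the exchange defects even when $F$ is not pivotal. It acts by loops labelled $a\boxtimes a$, on which the sign ambiguity of a spherical isomorphism $a\to a^{**}$ cancels.

\para{A model for $C(F)$.}
Let $F$ be an indecomposable multi-fusion category. Put $E=F\boxtimes F$, and let $D=E\oplus Et$ be its crossed product by the exchange of factors. Thus $t\otimes t=\one$ strictly, and $(a\boxtimes a')\otimes t\cong t\otimes(a'\boxtimes a)$. The $1$-morphism $\tau$ is the bimodule $Et$. A bimodule functor out of $E$ is determined by its value on $\one$, so $C(F)$ is the relative center of \cite{gnn}. Its objects are pairs $x=(m,\beta)$, where $m\in D$, and the isomorphisms $\beta_A:m\otimes A\to A\otimes m$ are natural and multiplicative in $A\in E$. The forgetful functor $G:C(F)\to D$ is a graded tensor functor.

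For $y\in F$, write $Y=y\boxtimes y$, and let $\sigma_y:Y\otimes t\to t\otimes Y$ be the structural isomorphism. It is multiplicative in $y$, and commutes with $u\boxtimes u$ for each morphism $u$ of $F$. In particular, its transpose is $\sigma_{y^*}$.

Let $x=(m,\beta)\in C_1(F)$, and put $V_x=\Hom_D(m,t)$. For a spherical pair $(y,\varphi)$, in the sense of Appendix~\ref{app}, and $v\in V_x$, define
\begin{equation}\label{loop}
L_y(v)=\ptr_Y\big[\sigma_y\circ(1_Y\otimes v)\circ\beta_Y\big]\in V_x .
\end{equation}
The bracket is a morphism $m\otimes Y\to t\otimes Y$, and the right partial trace is formed with $\varphi\boxtimes\varphi:Y\to Y^{**}$.

\begin{lemma}
The operator $L_y$ depends only on the class of $y$ in $K(F)$. These operators make $V_x$ into a $K(F)$-module, naturally in $x$.
\end{lemma}

\begin{proof}
Suppose that $(y,\varphi)$ is a sum of pairs $(y_i,\varphi_i)$. Then $\beta$ and $\varphi\boxtimes\varphi$ preserve the summands $y_i\boxtimes y_j$ of $Y$, while $\sigma_y$ sends $y_i\boxtimes y_j$ to $y_j\boxtimes y_i$. Only the terms $i=j$ contribute to the trace, so $L_y=\sum L_{y_i}$. For simple $a$, the two spherical pairs $(a,\pm\varphi_a)$ give the same operator. Lemma~\ref{pairs}(i,ii) now proves the first claim. Multiplicativity of $\beta$, $\sigma$ and partial traces gives $L_yL_{y'}=L_{y\otimes y'}$, where the product pair is spherical by Lemma~\ref{pairs}(iii). Naturality and $L_\one=1$ are clear.
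\end{proof}

\para{Induction.}
Assume now that $F$ is fusion, and let $R$ be right adjoint to $G$. We recall its standard description \cite{gnn,shim}. For $d\in D$,
\[
GRd=\bigoplus_{A\in\Irr E}A\otimes d\otimes A^* .
\]
The counit $\varepsilon:GRd\to d$ is the projection to the summand $A=\one$. In terms of the half-braiding $\beta$ of $Rd$, the projection to the summand $A$ is
\[
\pi_A=(1_A\otimes\varepsilon\otimes1_{A^*})(\beta_A\otimes1_{A^*})(1\otimes\coev_A).
\]
The functor $R$ is lax monoidal. Its unit $u:\one\to R\one$ has components $\coev_A$. Its multiplication $\mu:Rd\otimes Rd'\to R(d\otimes d')$ is zero between summands with different labels, and is $1\otimes\ev_A\otimes1$ on the summands labelled $A$. In particular, $\varepsilon\circ G\mu=\varepsilon\otimes\varepsilon$.

Since $V_x=\Hom(x,Rt)$, the Yoneda lemma turns the action into an algebra map $K(F)\to\End(Rt)$. The image $e_a$ of $a\in\Irr F$ satisfies $\varepsilon\circ Ge_a=L_a(\varepsilon)$.

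\begin{lemma}\label{tube}
The map $K(F)\to\End(Rt)$ is an isomorphism. The morphism $\varepsilon\circ Ge_a$ is supported on the summand $A=a\boxtimes a$.
\end{lemma}

\begin{proof}
We have $\End(Rt)=\bigoplus_A\Hom_D(A\otimes t\otimes A^*,t)$. For $A=a\boxtimes a'$, the summand is $\Hom_E(a\boxtimes a',a'^{**}\boxtimes a^{**})$. This is a line if $a=a'$ and zero otherwise. By \eqref{loop}, $L_a(\varepsilon)$ is $\pi_{a\boxtimes a}$ followed by $\sigma_a$ and a duality pairing, so it spans that line.
\end{proof}

As $\End(Rt)=\bigoplus_x\End(V_x)$, each irreducible $K(F)$-module is $V_x$ for exactly one simple $x$, and the other $V_x$ are zero. The central idempotent of the character $\FP$ is
\[
\rho_F=\frac1{\FP F}\sum_{a\in\Irr F}\FP(a)\,a .
\]

\begin{definition}\label{defo}
For a fusion category $F$, let $o_F$ be the unique simple object $x\in C_1(F)$ with $\rho_FV_x\neq0$.
\end{definition}

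\noindent
Thus $V_{o_F}$ is a line on which $K(F)$ acts by $\FP$. The object $o_F$ occurs once in $Rt$, and $\rho_F$ is the projector onto it.

\begin{proof}[Proof of Proposition~\ref{key}(i)]
Formula \eqref{loop} shows that $V_{x\boxtimes x'}=V_x\otimes V_{x'}$ as a module over $K(F)\otimes K(F')$. This gives $o_{F\boxtimes F'}\cong o_F\boxtimes o_{F'}$.

An equivalence in $\fus$ between fusion categories $F_1$ and $F_2$ is an invertible bimodule. Form its Morita context: a multi-fusion category $F$ with unit $\one_1\oplus\one_2$, with $\one_iF\one_i=F_i$, and with the given bimodule as $\one_2F\one_1$. The equivalence factors through the equivalences $F\simeq F_i$. These induce $C(F)\simeq C(F_i)$, $x\mapsto x_i$, by cutting down with the idempotent $\one_i\boxtimes\one_i$. By \eqref{loop}, we have $V_{x_i}=\one_i\cdot V_x$ as $K(F_i)$-modules.

Write $\rho_i=\rho_{F_i}\in K(F)$, and choose a simple $a\in\one_2F\one_1$. The element $a^*\rho_2a\in K(F_1)$ is non-zero with non-negative coefficients, and
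\[
\rho_1\,a^*\rho_2\,a\,\rho_1=\FP(a^*\rho_2a)\,\rho_1 .
\]
So $\rho_1V_x\neq0$ implies $\rho_2V_x\neq0$, and the equivalence takes $o_{F_1}$ to $o_{F_2}$. We may therefore define $o_F$ for any simple $F\in\fus$ by transport from an equivalent fusion category.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(ii)]
Let $F$ be fusion and $o_F=(m,\beta)$. The object $t$ occurs once in $m$; choose $v:m\to t$ and $w:t\to m$ with $vw=1$. For $a\in\Irr F$ and $A=a\boxtimes a$, the composite
\[
\sigma_a\,(1_A\otimes v)\,\beta_A\,(w\otimes1_A)
\]
is an endomorphism of the simple object $t\otimes A$, hence a scalar $\kappa_a$. Taking its partial trace gives $\FP(a)=L_a(v)\,w=|a|^2\kappa_a$.

The half-braiding $\beta'$ of $o_F^*$ satisfies $\beta'_{A^*}=(\beta_A)^*$. Transposing the composite, we find
\[
(1_{A^*}\otimes w^*)\,\beta'_{A^*}\,(v^*\otimes1_{A^*})\,\sigma_{a^*}=\kappa_a .
\]
Conjugating by $\sigma_{a^*}$ and taking the partial trace gives $L_{a^*}(w^*)\,v^*=|a^*|^2\kappa_a=\FP(a^*)$. So $K(F)$ acts by $\FP$ on the line $V_{o_F^*}=\bC w^*$, and $o_F^*\cong o_F$.
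\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(iii)]
Since $\Hom(\one,R\one)=\bC u$, there is a unique $\lambda:R\one\to\one$ with $\lambda u=1$. Let $\lambda_A:A\otimes A^*\to\one$ be its components. The algebra $R\one\in Z(E)$ is connected and \'etale, so the pairing $\lambda\mu$ on it is non-degenerate \cite[Lemma 3.5, Remark 3.4]{dmno}. As $\mu$ is diagonal, each $\lambda_A$ is a duality pairing. Let $c_A:\one\to A^*\otimes A$ be its copairing, and put $n_A=\ev_A\circ c_A$. By the definition of the squared norm,
\begin{equation}\label{norm}
n_A\cdot(\lambda_A\circ\coev_A)=|A|^2 .
\end{equation}

The pairing $P=\lambda\mu:Rt\otimes Rt\to\one$ is then non-degenerate too. Its copairing $Q$ is diagonal, and the component
\[
Q_A:\one\to(A\otimes t\otimes A^*)\otimes(A\otimes t\otimes A^*)
\]
is $\coev_A$ followed by the insertion of $t\otimes c_A\otimes t$ in the middle. The components of $\mu Q$ are therefore $n_A\coev_A$. But $\mu Q$ is a morphism $\one\to R\one$ in $C(F)$, so it is a multiple of $u$. Hence $n_A=n$ does not depend on $A$. Summing \eqref{norm} over $A$ and using $\lambda u=1$ gives
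\[
n=\dim E=(\dim F)^2 .
\]

For $h\in\End(Rt)$, the morphism $\mu(h\otimes1)Q$ is also a multiple of $u$. We compute the multiple in two ways, by applying $\lambda$ and by applying $\varepsilon$:
\[
P(h\otimes1)Q=\big((\varepsilon\circ Gh)\otimes\varepsilon\big)\circ GQ=n\cdot(\varepsilon\circ Gh\circ\iota).
\]
Here $\iota:t\to GRt$ is the inclusion of the summand $A=\one$. By Lemma~\ref{tube}, the right side is $n$ for $h=e_\one$, and zero for the other $e_a$. Thus
\[
P(\rho_F\otimes1)Q=n/\FP F .
\]
Finally, $o_F$ is self-dual and occurs once in $Rt$. So it is orthogonal under $P$ to the other isotypic components, and $P$ and $Q$ restrict to a pairing and its copairing on $o_F$. The left side is therefore $\delta(o_F)$.
\end{proof}

\section{Modular structures and Witt classes}\label{modular}

\begin{maintheorem}\label{thm3}
Every non-degenerate braided fusion category $T$ is Witt equivalent to a modular category $M$ with $\FP M=4\FP T$.
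\end{maintheorem}

\begin{corollary}
Every summand of $\EF$ contains a simple object whose center is modular. Every summand of $\ESF$ contains the base change of such an object, tensored with a power of $\psi$.
\end{corollary}

\noindent
The corollary follows from (\ref{input})(a), \eqref{sixteen} and Lemma~\ref{base}. The functor in the universal property of \cite[Theorem 1]{fst} is built from one simple object in each summand, and these objects may now all be taken to generate RT theories.

\begin{proof}[Proof of Theorem~\ref{thm3}]
The sphericalization $\widetilde T$ (Appendix~\ref{app}) is a ribbon category with de-equivariantization $T$. Its transparent simple objects are $\one$ and an invertible object $e$ with $c_{e,e}=1$ and $\theta_e=-1$. As $H^4(B\bZ/2;\bC^\times)=0$, it has a minimal non-degenerate extension $M$ (\cite[Theorem 7.12]{eno3}; see \cite[Corollary 1.4]{joy}). That is, $M=M_0\oplus M_1$ is non-degenerate and faithfully graded by the double braiding with $e$, and $M_0=\widetilde T$. We have $\FP M=4\FP T$. Condensing $\one\oplus e$ in $M$ gives $T$, so $[M]=[T]$ \cite[Proposition 5.4]{dmno}. We extend the ribbon $\theta$ from $M_0$ to $M$ in three steps.

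\smallskip\noindent\emph{Even with odd.}
For $a\in M_0$ and $x\in M_1$, put $s_{a,x}=(\theta_a\otimes1)\,c^2_{a,x}$. Then $s_{a\otimes a',x}=(1_a\otimes s_{a',x})\,s_{a,a'\otimes x}$, since both sides are $\theta_a\otimes\theta_{a'}\otimes1$ times the full twist of three strands. So $s$ is an $M_0$-module structure on the identity functor of $M_1$. The bimodule $M_1$ is invertible \cite[Theorem 6.1]{eno3}, so this module autoequivalence is right multiplication by an invertible $z\in M_0$. We obtain natural isomorphisms $u_x:x\to x\otimes z$ with
\begin{equation}\label{uz}
u_{a\otimes x}=(1_a\otimes u_x)\,s_{a,x}.
\end{equation}

Apply the naturality of $u$ to the automorphism $c^2_{a,x}$, which commutes with $s_{a,x}$. This gives
\[
(1_a\otimes u_x)\,c^2_{a,x}=(c^2_{a,x}\otimes1_z)(1_a\otimes u_x).
\]
By naturality of the braiding, the left side is also $c^2_{a,x\otimes z}(1_a\otimes u_x)$. Hence $c^2_{a,x\otimes z}=c^2_{a,x}\otimes1_z$, so $c^2_{a,z}=1$ for all $a\in M_0$, and $z$ is $\one$ or $e$.

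Suppose that $z=e$, so that $x\otimes e\cong x$ for a simple $x\in M_1$. In the ribbon category $\widetilde M$, choose lifts with $\widetilde x\otimes\widetilde e\cong\widetilde x$. Then $\widetilde e$ has dimension $1$, and so has twist $1$. The balancing identity gives $c^2_{x,e}=1$, contradicting $x\in M_1$. Therefore $z=\one$. Set $\theta_x=u_x$ on $M_1$.

\smallskip\noindent\emph{Odd with odd.}
For $x,y\in M$, let $h_{x,y}=\theta_{x\otimes y}^{-1}(\theta_x\otimes\theta_y)\,c^2_{x,y}$. By \eqref{uz}, this is the identity if $x$ is even. Conjugating by the braiding shows the same if $y$ is even. The full twist of three strands gives the cocycle identity
\[
h_{x\otimes y,w}\,(h_{x,y}\otimes1_w)=h_{x,y\otimes w}\,(1_x\otimes h_{y,w}).
\]
For odd simple $x,y,w$, this reads $h_{x,y}\otimes1_w=1_x\otimes h_{y,w}$. A partial trace over $w$, using any isomorphism $w\cong w^{**}$, shows that $h_{x,y}$ is a scalar. The same identity then shows that this scalar is independent of $x$ and $y$. Divide $\theta$ on $M_1$ by its square root. Now $h=1$ everywhere: $\theta$ is a balancing on $M$, and defines a pivotal structure.

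\smallskip\noindent\emph{The ribbon condition.}
The transposes of the $\theta_{x^*}$ form another balancing. So $x\mapsto\theta_{x^*}/\theta_x$ is a tensor automorphism of the identity. It is trivial on $M_0$, hence equal to a constant sign on $M_1$. Suppose that the sign is $-1$. Then the Gauss sum
\[
p=\sum_{x\in\Irr M}\theta_x|x|^2
\]
vanishes: its even part is negated by $x\mapsto x\otimes e$, and its odd part by $x\mapsto x^*$.

Write $\tr$ and $d$ for the right trace and dimension of the pivotal structure, so that $|x|^2=d(x)d(x^*)$. For each simple $y$, the balancing identity and $N_{yx}^w=N_{w^*y}^{x^*}$ give
\[
\theta_y\sum_x\theta_x\,d(x^*)\tr(c^2_{y,x})=\sum_{x,w}d(x^*)\,N_{yx}^w\,\theta_w\,d(w)=d(y)\,p=0 .
\]
After division by $d(y)d(x)$, the matrix $\tr(c^2_{y,x})$ is the $\widetilde S$-matrix of \cite[\S2.8]{dgno}. That matrix is invertible, because $M$ is non-degenerate \cite[Proposition 3.7]{dgno}. This is a contradiction. So $\theta$ is a ribbon, and $M$ is modular.
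\end{proof}

\section{Central charges}\label{charge}

Let $M$ be modular, with dimensions $d_x$, Gauss sums $p^\pm=\sum\theta_x^{\pm1}d_x^2$, and $s_{xy}=\tr(c^2_{x,y})$. The characters of $K(M)$ are the functions $x\mapsto s_{xy}/d_y$, one for each simple $y$. Let $v$ be the simple object whose character is $\FP$. Its dimension is real and non-zero, and we define
\[
\gamma(M)=\sign(d_v)\,\frac{p^+}{p^-}.
\]
If all dimensions are positive, then $v=\one$ and $\gamma(M)=\exp(2\pi ic/4)$. The sign cannot be omitted in general: the two ribbons on the semion category give opposite values of $p^+/p^-$.

\begin{maintheorem}\label{thm4}
The number $\gamma(M)$ depends only on the Witt class of the underlying braided category, and defines a character of all of $W$. Its eighth power descends to $SW$. Up to an automorphism of the kernel $\bmu_{24}$, there is an isomorphism of extensions
\[
\tSW\cong\{(w,s)\in SW\times\bC^\times:\ s^{24}=\gamma(w)^8\}.
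\]
\end{maintheorem}

\begin{proof}
Clearly $\gamma$ is multiplicative, and reversing the braiding inverts it. By Theorem~\ref{thm3}, the first assertion reduces to showing that $\gamma=1$ for \emph{every} modular structure on a center $Z(F)$. We begin with two special cases.

\smallskip\noindent\emph{Centers of spherical categories.}
Let $F$ be spherical, and give $Z(F)$ the induced ribbon. Then $p^+=p^-=\dim F$ \cite{mug1}. Let $R$ be adjoint to the forgetful functor $G:Z(F)\to F$, and put $A=R\one$. One has $\theta_A=1$, and $\tr\theta_{Ry}=\dim F\cdot\dim\Hom(\one,y)$ for $y\in F$ (\cite[Theorem 4.1]{ns}, \cite[\S2]{ost}). Since $v\otimes A\cong RGv$,
\[
d_v\FP A=\tr(c^2_{v,A})=\theta_v^{-1}\tr\theta_{v\otimes A}=\theta_v^{-1}\dim F\cdot\dim\Hom(v,A).
\]
The left side is non-zero, so $v$ occurs in $A$. Then $\theta_v=1$ and $d_v>0$, so $\gamma=1$.

\smallskip\noindent\emph{Pointed categories.}
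Let $P$ be pointed and modular, with quadratic form $q$, double braiding $B$ and twist $\theta_x=q(x)d_x$. Then $d_x=B(x,v)$ and $v^2=\one$, so $q(v)^4=1$ and $d_v=q(v)^2$. Translating the sums by $v$ gives $p^\pm=q(v)^{\mp1}\sum_xq(x)^{\pm1}$. Hence
\[
\gamma(P)=\sum\nolimits_xq(x)\Big/\sum\nolimits_xq(x)^{-1}.
\]
This is $1$ if $q$ has a Lagrangian subgroup.

\smallskip\noindent\emph{General centers.}
Let $M$ be $Z(F)$ with any modular structure. Let $N\subset Z(\widetilde F)$ be the centralizer of $e$, with the ribbon induced from $\widetilde F$. De-equivariantization by $e$ is a braided functor $\pi:N\to M$ \cite[Proposition 2.10]{eno2}. As $d_e=-1$, no simple object is fixed by $e$, so $\pi$ takes simple objects to simple objects.

By Lemma~\ref{pairs}(i), the image under $\pi$ of the spherical structure of $N$ agrees with that of $M$ up to a sign on each simple object. These signs form a tensor automorphism of $\pi$, so they define a $\bZ/2$-grading of $N$, in which $e$ is odd. On the even part, $\pi$ is a ribbon equivalence with $M$. Thus $M$ is a modular subcategory of $Z(\widetilde F)$, and $Z(\widetilde F)\simeq M\boxtimes P$, with $P$ the centralizer of $M$ \cite{mug2}.

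The modular category $P$ contains $e$ and has $\FP P=4$. Since $e$ fixes no simple object, $P$ is pointed, and $\{\one,e\}$ is a Lagrangian subgroup. By the two special cases, $\gamma(M)=\gamma(Z(\widetilde F))/\gamma(P)=1$.

\smallskip\noindent\emph{The extension.}
The category $I$ has $c=3/2$, so $\gamma[I]$ is a primitive eighth root of unity, and $\gamma^8$ descends to $SW$ by \eqref{sixteen}. Cubing is injective on $W$ and $\bC^\times$ is divisible, so $\gamma=\gamma_1^3$ for some character $\gamma_1$. Then $w\mapsto(w,\gamma_1(w))$ maps $W$ to the group in the statement, over $SW$, and sends $[I]$ to a generator of $\bmu_8$. That group is therefore a push-out of the kind described in Theorem~\ref{thm2}. Any two surjections $\bZ/16\to\bmu_8$ differ by an automorphism of $\bmu_{24}$.
\end{proof}

\appendix
\section{Spherical pairs}\label{app}

Let $F$ be a multi-fusion category, with dualities $\ev_y:y^*\otimes y\to\one$ and $\coev_y:\one\to y\otimes y^*$. An isomorphism $\varphi:y\to y^{**}$ defines right and left traces of $h\in\End(y)$:
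\[
\tr_R(h)=\ev_{y^*}(\varphi h\otimes1)\coev_y,\qquad
\tr_L(h)=\ev_y(1\otimes h\varphi^{-1})\coev_{y^*}.
\]
We regard them as numbers, by adding their components over the simple summands of $\one$. Call $(y,\varphi)$ a \emph{spherical pair} if $\tr_R=\tr_L$ on $\End(y)$.

For a simple object $a$, semi-simplicity gives $a\cong a^{**}$ and the non-vanishing of both traces of $1_a$. Their product does not depend on $\varphi$; it is the \emph{squared norm} $|a|^2$.

\begin{lemma}\label{pairs}
\begin{enumerate}\itemsep0ex
\item A simple object $a$ underlies exactly two spherical pairs, $(a,\pm\varphi_a)$. The traces of $1_a$ are $\pm d_a$, with $d_a^2=|a|^2$.
\item Every spherical pair is a direct sum of these simple ones.
\item The tensor product of two spherical pairs is spherical.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescaling $\varphi$ multiplies the two traces by reciprocal factors, which proves (i). For (ii), write $y=\bigoplus a\otimes Y_a$ and $\varphi=\bigoplus\varphi_a\otimes J_a$, with vector spaces $Y_a$. The condition becomes
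\[
\sum\nolimits_a d_a\tr(J_ah_a)=\sum\nolimits_a d_a\tr(h_aJ_a^{-1})\quad\text{for all }h_a\in\End(Y_a).
\]
So $J_a^2=1$, and we diagonalize $J_a$. For (iii), let $h\in\End(y\otimes y')$. Closing $y$ on the left commutes with closing $y'$ on the right, so
\[
\tr_Rh=\tr_R^{y}(\ptr_R^{y'}h)=\tr_L^{y}(\ptr_R^{y'}h)=\tr_R^{y'}(\ptr_L^{y}h)=\tr_L^{y'}(\ptr_L^{y}h)=\tr_Lh.\qedhere
\]
\end{proof}

When $F$ is fusion, the spherical pairs form a spherical fusion category $\widetilde F$, the \emph{sphericalization} of \cite[Remark 3.1]{eno1} (see also \cite[\S7.21]{egno}). The object $e=(\one,-1)$ is central, with dimension $-1$ and self-braiding $1$. Forgetting $\varphi$ exhibits $F$ as the de-equivariantization of $\widetilde F$ by $e$. A braiding on $F$ lifts to $\widetilde F$, which is then a ribbon category with $\theta_e=-1$.

\begin{thebibliography}{DMNO}\itemsep0ex\small

\bibitem[ALW]{alw} D.~Aasen, E.~Lake, K.~Walker, \emph{Fermion condensation and super pivotal categories}, J. Math. Phys. 60 (2019).

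\bibitem[BS]{bs} T.~Barmeier, C.~Schweigert, \emph{A geometric construction for permutation equivariant categories from modular functors}, Transform. Groups 16 (2011).

\bibitem[B]{bart} B.~Bartlett, \emph{Fusion categories via string diagrams}, Commun. Contemp. Math. 18 (2016).

\bibitem[DMNO]{dmno} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013).

\bibitem[DNO]{dno} A.~Davydov, D.~Nikshych, V.~Ostrik, \emph{On the structure of the Witt group of braided fusion categories}, Selecta Math. 19 (2013).

\bibitem[DGNO]{dgno} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).

\bibitem[EJP]{ejp} C.~Edie-Michell, C.~Jones, J.~Plavnik, \emph{Fusion rules for $\bZ/2\bZ$ permutation gauging}, J. Math. Phys. 60 (2019).

\bibitem[EGNO]{egno} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

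\bibitem[ENO1]{eno1} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[ENO2]{eno2} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[ENO3]{eno3} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[FST]{fst} D.~S.~Freed, C.~I.~Scheimbauer, C.~Teleman, \emph{Fully local Reshetikhin--Turaev theories}, arXiv:2601.05518.

\bibitem[G]{gan} T.~Gannon, \emph{Comments on nonunitary conformal field theory}, Nuclear Phys. B 670 (2003).

\bibitem[GJ]{gj} T.~Gannon, C.~Jones, \emph{Vanishing of categorical obstructions for permutation orbifolds}, Comm. Math. Phys. 369 (2019).

\bibitem[GNN]{gnn} S.~Gelaki, D.~Naidu, D.~Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory 3 (2009).

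\bibitem[HH]{hh} T.~Hagge, S.-M.~Hong, \emph{Some non-braided fusion categories of rank three}, Commun. Contemp. Math. 11 (2009).

\bibitem[JOY]{joy} T.~Johnson-Freyd, V.~Ostrik, Z.~Yu, \emph{On the structure of Witt groups and minimal extension conjecture}, arXiv:2601.09060.

\bibitem[JR]{jr} T.~Johnson-Freyd, D.~Reutter, \emph{Minimal nondegenerate extensions}, J. Amer. Math. Soc. 37 (2024).

\bibitem[KP]{kp} D.~S.~Kahn, S.~B.~Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem[LR]{lr} E.~Li, Y.~Ruan, \emph{Property F and weak integrality of braided fusion categories}, arXiv:2611.06505.

\bibitem[M1]{mug1} M.~M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra 180 (2003).

\bibitem[M2]{mug2} M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).

\bibitem[NS]{ns} S.-H.~Ng, P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007).

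\bibitem[O]{ost} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015).

\bibitem[Sh]{shim} K.~Shimizu, \emph{The monoidal center and the character algebra}, J. Pure Appl. Algebra 221 (2017).

\bibitem[St]{st} L.~Stehouwer, \emph{Is Crane--Yetter fully extended?}, arXiv:2506.04864.

\end{thebibliography}
\end{document}
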